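\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ve}{vec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Sharp oracle inequalities for the unconstrained matrix Lasso\\
at the optimal penalty level}
\author{Claude}
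\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real output is to be predicted from an $m\times T$ matrix input, given
$n$ independent examples. We study least squares with a nuclear norm
penalty, minimized over all matrices, with no model for the regression
function. Ga\"iffas and Lecu\'e proved a sharp oracle inequality for this
procedure with a penalty level of order $(\log n)^2/\sqrt n$. Under their
assumptions we lower this level to $\sqrt{(\log n)/n}$. In matrix completion
we lower it to $\sqrt{v(\log n)/n}$, where $v$ is the largest probability
of a row or a column. Examples show that neither order can be reduced in
general, logarithm included. The same procedure also satisfies a sharp
oracle inequality in terms of the rank. In particular, it attains the
minimax rate of noisy matrix completion, up to one logarithm, over all
low-rank matrices with bounded entries. Earlier bounds of this order for
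penalized least squares need either an entrywise constraint in the
minimization or incoherence of the unknown matrix.
\end{abstract}

\section{Introduction}

\subsection{The model and some basic definitions}

Write $\cM_{m,T}$ for the space of real $m\times T$ matrices, with inner
product $\inr{A,A'}=\tr(A^\top A')$. The nuclear, Frobenius and operator
norms are $\norm{\cdot}_{S_1}$, $\norm{\cdot}_{S_2}$ and
$\norm{\cdot}_{S_\infty}$. The entrywise norms are $\norm{\cdot}_1$ and
$\norm{\cdot}_\infty$. The data $(X_i,Y_i)_{i=1}^n$ are independent copies
of a pair $(X,Y)\in\cM_{m,T}\times\R$. The risk and the empirical risk of a
matrix $A$ are
\[
R(A)=\E(Y-\inr{X,A})^2,\qquad
R_n(A)=\frac1n\sum_{i=1}^n(Y_i-\inr{X_i,A})^2 .
\]
The regression function $\E(Y|X)$ need not be linear, and $mT$ may be much
larger than $n$. The \emph{matrix Lasso} is
\begin{equation}\label{eq:lasso}
\hat A_n\in\argmin_{A\in\cM_{m,T}}\big\{R_n(A)+\lambda\norm{A}_{S_1}\big\}.
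\end{equation}
An oracle inequality $R(\hat A_n)\le\inf_A\{R(A)+r_n(A)\}$ is called
\emph{sharp} because $R(A)$ has coefficient one, and $r_n$ is its
\emph{residue}.

\subsection{Motivations}

Ga\"iffas and Lecu\'e \cite[Theorem~1]{GL} considered a bounded design, a
bounded regression function and subgaussian noise. Using the isomorphic
method of \cite{BMN}, they showed that, with probability at least
$1-5e^{-x}$,
\begin{equation}\label{eq:GL}
R(\hat A_n)\le\inf_A\big\{R(A)+\lambda(1+\norm{A}_{S_1})\big\}
\quad\text{for}\quad
\lambda=c_{X,Y}\frac{(x+\log n)\log n}{\sqrt n}.
\end{equation}

\emph{First motivation.} In matrix completion, \eqref{eq:GL} says little
about matrices whose entries are of order one. An $m\times m$ sign matrix of
rank one has nuclear norm $m$, so its residue is small only when $n\gg m^2$.
The minimax rate for such matrices is $m/n$.

Later work reached this rate by changing the procedure. Koltchinskii,
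Lounici and Tsybakov \cite{KLT} replace the quadratic part of $R_n$ by its
expectation, which requires the law of $X$. Negahban and Wainwright
\cite{NW} and Klopp \cite{Klopp} restrict the minimization by an entrywise
constraint such as $\norm{A}_\infty\le a$. Liu and Weng \cite{LW} removed
the logarithm from the rate of the constrained estimator in the
well-specified model. The result closest to ours is due to Koltchinskii
\cite{Kol}. It is a sharp oracle inequality, in terms of both the nuclear
norm and the rank, where the estimator and the oracle are confined to a
convex set on which $|\inr{X,A}|\le a$.

For \eqref{eq:lasso} itself, Chen, Chi, Fan, Ma and Yan \cite{CCFMY}
improved on the stability bound of \cite{CP} and obtained near-optimal rates
when the rank and the condition number are bounded. They assume uniform
sampling and an exactly low-rank, incoherent signal whose singular values
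lie above the noise level. We show that \eqref{eq:lasso} satisfies an
inequality of the type proved in \cite{Kol} with no constraint and with none
of these assumptions.

\emph{Second motivation.} For a general bounded design, one would like to
know the smallest $\lambda$ for which an inequality like \eqref{eq:GL} is
true. The constrained theory does not answer this. The a priori bound
$\norm{\hat A_n}_{S_1}\lesssim1/\lambda$ allows one to apply \cite{Kol} with
$a\asymp1/\lambda$, but the condition $\lambda\gtrsim a/\sqrt n$ then becomes
$\lambda\gtrsim n^{-1/4}$. We prove that the answer is of order
$\sqrt{(\log n)/n}$.

\subsection{The procedures studied in this work}

Mixed penalties, which were also considered in \cite{GL}, need no extra
work. We fix $\lambda>0$ and $\lambda_2,\lambda_3\ge0$, and study
\begin{equation}\label{eq:proc}
\hat A_n\in\argmin_{A\in\cM_{m,T}}
\big\{R_n(A)+\lambda\norm{A}_{S_1}+h(A)\big\},
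\qquad h(A)=\lambda_2\norm{A}_{S_2}^2+\lambda_3\norm{A}_1 .
\end{equation}
The main case is $h=0$, which is \eqref{eq:lasso}.

\section{Results}

Throughout, $n\ge3$. The letters $c,c_1,c_2,\dots$ denote positive absolute
constants. The norm $\norm{\xi}_{\psi_2}$ is the infimum of the $t>0$ such
that $\E\exp(\xi^2/t^2)\le2$. The matrices $e_{p,q}$ form the canonical
basis of $\cM_{m,T}$.

\subsection{Assumptions and examples}

\begin{assumption}[Matrix $X$]\label{ass:X}
There are constants $0<b_\infty\le b_2$ such that
$\norm{X}_{S_\infty}\le b_\infty$ and $\norm{X}_{S_2}\le b_2$ almost surely.
\end{assumption}

\begin{assumption}[Noise]\label{ass:Y}
Let $\eta=\E(Y|X)$ and $\varepsilon=Y-\eta$. There are positive constants
such that $|\eta|\le b_{Y,\infty}$ and $\E(\varepsilon^2|X)\le b_{Y,2}^2$
almost surely, and $\norm{\varepsilon}_{\psi_2}\le b_{Y,\psi_2}$. We set
$B=b_{Y,\infty}+b_{Y,2}+b_{Y,\psi_2}$.
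\end{assumption}

These are the assumptions of \cite{GL}, except that
$\Sigma=\E[\ve X(\ve X)^\top]$ may be singular. We write $\mu$ for the
inverse of the smallest eigenvalue of $\Sigma$, so that
$\norm{A}_{S_2}^2\le\mu\,\E\inr{X,A}^2$. If $\Sigma$ is singular, the terms
containing $\mu$ are to be read as $+\infty$.

One more parameter measures how spread out the design is. Partition the rows
into classes, and likewise the columns, in such a way that almost surely all
nonzero entries of $X$ lie in a single block $I\times J$, where $I$ is a row
class and $J$ is a column class. The block may depend on $X$. Let $\cG$ be
the collection of all row classes and column classes. For $G\in\cG$, let
$\chi_G(X)$ be $1$ if $X$ has a nonzero entry in a row or column belonging
to $G$, and $0$ otherwise. Put
\[
v=\max_{G\in\cG}\E\chi_G(X).
\]
\begin{enumerate}
\item For an \emph{arbitrary design}, including multitask learning, take one
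row class and one column class. Then $v\le1$. Thus the partitions impose no
restriction on $X$.
\item In \emph{matrix completion}, $X=e_{p,q}$ with probability $\pi_{p,q}$.
Take the classes to be singletons. Then $b_\infty=b_2=1$,
$\mu=1/\min\pi_{p,q}$, and $v$ is the largest row or column sum of $\pi$.
Uniform sampling gives $v=1/(m\wedge T)$ and $\mu=mT$.
\end{enumerate}

\subsection{Main results}

For a confidence level $x>0$, define
\begin{equation}\label{eq:lambda0}
L=x+\log n,\quad
\ell=\log\Big(1+\frac{b_2^2}{b_\infty^2}\Big),\quad
v_n=v\vee\frac{L^2+\ell}{n},\quad
\lambda_0=b_\infty B\sqrt{\frac{\ell Lv_n}{n}} .
\end{equation}

\begin{theorem}[Sharp oracle inequality]\label{thm:main}
There is an absolute constant $c$ with the following property. Under
Assumptions~\ref{ass:X} and~\ref{ass:Y}, fix $x>0$, $\lambda\ge c\lambda_0$
and $\lambda_2,\lambda_3\ge0$. With probability at least $1-e^{-x}$, every
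solution of \eqref{eq:proc} satisfies
\[
R(\hat A_n)+h(\hat A_n)\le\inf_{A\in\cM_{m,T}}\Big\{R(A)+h(A)+
\min\big(2\lambda\norm{A}_{S_1},\ 12\mu\lambda^2\rank(A)\big)\Big\}.
\]
\end{theorem}

The two examples above give the following statements by substitution.

\begin{corollary}[Arbitrary design]\label{cor:general}
Under Assumptions~\ref{ass:X} and~\ref{ass:Y}, suppose that $n\ge L^2+\ell$
and take
\[
\lambda=cBb_\infty\sqrt{\ell}\,\sqrt{\frac{x+\log n}{n}} .
\]
With probability at least $1-e^{-x}$, every solution of \eqref{eq:lasso}
satisfies $R(\hat A_n)\le\inf_A\{R(A)+2\lambda\norm{A}_{S_1}\}$.
\end{corollary}

Like \eqref{eq:GL}, this bound does not involve $m$ or $T$. It gains a
factor $\sqrt{x+\log n}\,\log n$ and has no additive term. Moreover, the
constant $c_{X,Y}$ in \eqref{eq:GL} grows like $b_2^2$, whereas here $b_2$
enters only through a logarithm. One always has
$b_\infty\sqrt\ell\le b_2$.

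\begin{corollary}[Matrix completion]\label{cor:mc}
In matrix completion, let Assumption~\ref{ass:Y} hold. Suppose that
$v\le\kappa/(m\wedge T)$ for some $\kappa\ge1$, and that
$n\ge2(m\wedge T)L^2$. Take
\[
\lambda=cB\sqrt{\frac{\kappa(x+\log n)}{n(m\wedge T)}} .
\]
With probability at least $1-e^{-x}$, every solution of \eqref{eq:lasso}
satisfies $R(\hat A_n)\le\inf_A\{R(A)+2\lambda\norm{A}_{S_1}\}$. If in
addition $\min\pi_{p,q}\ge1/(\kappa'mT)$, then on the same event
\[
R(\hat A_n)\le\inf_{A\in\cM_{m,T}}\Big\{R(A)+12c^2\kappa\kappa'B^2\,
\frac{\rank(A)(m\vee T)(x+\log n)}{n}\Big\}.
\]
\end{corollary}

The first bound gains a further factor $\sqrt{(m\wedge T)/\kappa}$ over
\eqref{eq:GL}. For uniform sampling and $\E(Y|X)=\inr{X,A_0}$, the second
bound gives
\begin{equation}\label{eq:frob}
\frac{\norm{\hat A_n-A_0}_{S_2}^2}{mT}\le
12c^2B^2\,\frac{\rank(A_0)(m\vee T)(x+\log n)}{n}.
\end{equation}
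The only condition on $A_0$ is $\norm{A_0}_\infty\le b_{Y,\infty}$. For
Gaussian noise with standard deviation comparable to $b_{Y,\infty}$, this
matches the minimax lower bound of \cite{KLT} up to the logarithm.

The next result shows that the order of $\lambda_0$ cannot be lowered.

\begin{theorem}[Smaller penalties fail]\label{thm:lower}
In each of the following cases and for all large $n$, there are dimensions
$m=T$ and a law of $(X,Y)$, with $\norm{X}_{S_2}\le1$ and with $Y\in\{0,1\}$
a function of $X$, such that the stated event has probability at least
$4/5$.
\begin{enumerate}
\item[(i)] For every $0<\lambda\le c_0\sqrt{(\log n)/n}$, every solution of
\eqref{eq:lasso} has $R(\hat A_n)\ge R(0)+1$. Here $c_0>0$ is absolute.
\item[(ii)] Fix $0<\alpha<1/2$. The design is a matrix completion design
with $v\sim n^{-\alpha}/2$, and for every
$0<\lambda\le c_\alpha\sqrt{v(\log n)/n}$, some solution of \eqref{eq:lasso}
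has $R(\hat A_n)\ge R(0)+1$. Here $c_\alpha>0$ depends only on $\alpha$.
\end{enumerate}
\end{theorem}

Below these levels, then, no sharp oracle inequality with $r_n(0)\to0$ can
hold for all solutions.

\begin{remark}[What is not covered]
The sampling law in (ii) is not uniform. Under uniform sampling we do not
know whether the logarithm in \eqref{eq:frob} can be removed, as it can for
the constrained estimator \cite{LW}. Unlike the bounds of \cite{CCFMY} for
incoherent matrices, \eqref{eq:frob} does not vanish with the noise.
Finally, Theorems~3 and~4 of \cite{GL} allow a large $\lambda_3$ to make up
for a small $\lambda$, a regime that we do not treat.
\end{remark}

\section{Proof of the main results}

The main difficulty is to bound $\E\inr{X,\Delta}^2$ by its empirical
counterpart, where $\Delta$ is the estimation error. For constrained
estimators this is done by the contraction principle, which uses the bound
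on the predictions. We show instead that the penalty forces the factors of
$\hat A_n$ to have small rows (Section~\ref{sec:rows}). On matrices with such
factors there is a strongly convex potential whose divergence is controlled
by the nuclear norm (Section~\ref{sec:potential}). This yields a lower
isomorphic bound whose error is \emph{linear} in $\norm{\Delta}_{S_1}$
(Section~\ref{sec:iso}), and the penalty absorbs that error.

\subsection{Some definitions}

Let $\cX$ be the set of matrices that satisfy the bounds of
Assumption~\ref{ass:X} and are supported in one block. Write
$f_A(X)=\inr{X,A}$. Let $P$ and $P_n$ denote expectation and empirical mean.
Until the end of Section~\ref{sec:end} we assume $\lambda\ge\lambda_0$, and
we fix a deterministic matrix
\[
A_*\in\argmin_{A\in\cM_{m,T}}\big\{R(A)+2\lambda\norm{A}_{S_1}+h(A)\big\}.
\]
Note the doubled penalty. We have $L\ge1$, $\ell\ge\log2$, $v_n\ge1/n$ and
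$\E(Y^2|X)\le B^2$. Set
\begin{equation}\label{eq:M}
M=\frac{2B^2v_n}{\lambda},\qquad\text{so that}\qquad
\frac{b_\infty^2\ell LM}{n}=\frac{2\lambda_0^2}{\lambda}\le2\lambda_0 .
\end{equation}

We lift matrices to size $(m+T)\times(m+T)$ by
\[
H(A)=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix},\quad
Z(A)=2H(A)_+=\begin{pmatrix}(AA^\top)^{1/2}&A\\
A^\top&(A^\top A)^{1/2}\end{pmatrix},\quad
\bar X=\begin{pmatrix}0&X\\0&0\end{pmatrix},
\]
where $H_+$ is the positive part of $H$. Then $\inr{\bar X,Z(A)}=f_A(X)$. We
write $Z_*=Z(A_*)$.

View $\cG$ as a partition of $\{1,\dots,m+T\}$, and let $Z_G$ be the
principal submatrix of $Z$ indexed by $G$. The set
\[
\cK=\{Z\succeq0:\ \tr Z_G\le M\text{ for all }G\in\cG\}
\]
is convex and compact. Let $Z=FF^\top\in\cK$, and let $X\in\cX$ be supported
in $I\times J$. If $F_I$ and $F_J$ consist of the corresponding rows of $F$,
then
\begin{equation}\label{eq:sup}
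|\inr{\bar X,Z}|\le\norm{X}_{S_\infty}\norm{F_I}_{S_2}\norm{F_J}_{S_2}
\le b_\infty M .
\end{equation}

We also use a standard fact. Suppose that $q$ is a nonnegative quadratic
form, that $F-q$ is convex on a convex set, and that $y_0$ minimizes the
function $F$ on this set. Then, on the same set,
\begin{equation}\label{eq:growth}
F(y)\ge F(y_0)+q(y-y_0).
\end{equation}
Indeed, $F(y_0)\le F(y_0+t(y-y_0))\le(1-t)F(y_0)+tF(y)-t(1-t)q(y-y_0)$.
Subtract $F(y_0)$, divide by $t$ and let $t\downarrow0$.

\subsection{On the constraint hidden in the penalty}\label{sec:rows}

We use the factorization formula (see \cite{SRJ})
\begin{equation}\label{eq:factor}
\norm{A}_{S_1}=\min_{A=UV^\top}\tfrac12\big(\norm{U}_{S_2}^2+
\norm{V}_{S_2}^2\big).
\end{equation}
The minimum is attained with $UU^\top=(AA^\top)^{1/2}$ and
$VV^\top=(A^\top A)^{1/2}$. In \cite{GLM}, the rows of a factor are bounded
through first-order conditions with the help of an extra regularizer. Here
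the nuclear norm suffices.

\begin{lemma}\label{lem:rows}
Let $Q$ be a probability measure on $\cX\times\R$ with $QY^2<\infty$, and
let $\nu>0$. If $A$ minimizes $Q(Y-f_A)^2+\nu\norm{A}_{S_1}+h(A)$, then for
all $G\in\cG$,
\[
\tr Z(A)_G\le\frac{Q(Y^2\chi_G)}{2\nu}
\qquad\text{and}\qquad
Q\big((Y-f_A)^2\chi_G\big)\le Q(Y^2\chi_G).
\]
\end{lemma}

\begin{proof}
By symmetry, let $G$ be a row class. For $0<t<1$, obtain $A_t$ from $A$ by
multiplying the rows in $G$ by $1-t$. Then $f_{A_t}=(1-t\chi_G)f_A$ on $\cX$,
and $h(A_t)\le h(A)$. Scaling the same rows of the optimal $U$ in
\eqref{eq:factor} gives
\[
\norm{A_t}_{S_1}\le\norm{A}_{S_1}-(t-t^2/2)\tr Z(A)_G .
\]
Compare the criterion at $A$ and at $A_t$, divide by $t$, and let
$t\downarrow0$. This gives
\[
0\le\nu\tr Z(A)_G\le2Q\big((Y-f_A)f_A\chi_G\big).
\]
The two claims now follow from $(y-f)f\le y^2/4$ and
$(y-f)^2\le y^2-2(y-f)f$.
\end{proof}

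Taking $Q=P$ and $\nu=2\lambda$, we obtain
\begin{equation}\label{eq:star}
Z_*\in\cK\qquad\text{and}\qquad
\E\big[(Y-f_{A_*})^2\chi_G\big]\le B^2v\quad\text{for all }G\in\cG .
\end{equation}
Let $\tau=b_{Y,\psi_2}\sqrt L$ and
$\Omega_1=\{\max_i|\varepsilon_i|\le\tau\}$. By Markov's inequality,
$\P(\Omega_1^c)\le2ne^{-L}=2e^{-x}$.

\begin{lemma}\label{lem:inK}
There is an event $\Omega_2$ with $\P(\Omega_2^c)\le6e^{-x}$ such that, on
$\Omega_1\cap\Omega_2$, every solution of \eqref{eq:proc} has
$Z(\hat A_n)\in\cK$.
\end{lemma}

\begin{proof}
The events $\{\chi_I=1\}$, for row classes $I$, are disjoint and have
probability at most $v_n$. As long as two of them have probability at most
$v_n/2$, merge these two. This ends with at most $1+2/v_n\le3n$ events, each
of probability at most $v_n$. Do the same for the column classes.

Let $\chi$ be the indicator of one of the resulting events, of which there
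are at most $6n$. The variable $\zeta=Y^2\chi\1\{|\varepsilon|\le\tau\}$ lies
in $[0,B^2L]$ and has mean at most $B^2v_n$. Since $e^t\le1+2t$ on $[0,1]$,
\[
\E\exp\big(nP_n\zeta/(B^2L)\big)\le\exp(2nv_n/L).
\]
Hence $P_n\zeta\le2B^2v_n+B^2L^2/n\le3B^2v_n$ with probability at least
$1-e^{-L}$. Let $\Omega_2$ be the event that this holds for every $\chi$. On
$\Omega_1\cap\Omega_2$ we have $P_n(Y^2\chi_G)\le3B^2v_n$ for all $G$. Now
apply Lemma~\ref{lem:rows} with $Q=P_n$ and $\nu=\lambda$.
\end{proof}

In Corollary~\ref{cor:mc}, the bound \eqref{eq:sup} on the entries is of
order $B\sqrt{\kappa n/((m\wedge T)L)}$. This is too large for the
contraction principle to be useful, so we need the positive semidefinite
structure of $\cK$.

\subsection{A strongly convex potential}\label{sec:potential}

Positive semidefinite lifts with bounded diagonal were used for online
matrix prediction by Hazan, Kale and Shalev-Shwartz \cite{HKS}. The
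log-determinant was used as a regularizer on such sets in
\cite{Christiano,MHT}. We integrate it over a range of shifts, and we bound
the resulting divergence by the nuclear norm of a \emph{difference} of
matrices. The rank bound in Theorem~\ref{thm:main} depends on this last
point.

\begin{proposition}\label{prop:potential}
There is a continuous function $D:\cK\to[0,\infty)$, with $D(Z_*)=0$, such
that:
\begin{enumerate}
\item[(a)] for every $X\in\cX$, the function
$Z\mapsto D(Z)-\frac12\inr{\bar X,Z}^2$ is convex on $\cK$;
\item[(b)] if $Z(A)\in\cK$, then
$D(Z(A))\le48\,b_\infty^2\ell M\norm{A-A_*}_{S_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=Mb_\infty^2/b_2^2\le M$ and
\[
\Phi(Z)=-\int_a^{a+M}\log\det(u\Id+Z)\,du .
\]
This function is convex. Its gradient is $\phi(Z)$, where
$\phi(s)=-\log(1+M/(s+a))$ is increasing on $[0,\infty)$ with values in
$[-\ell,0]$. Define
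\[
D(Z)=12b_\infty^2M\big(\Phi(Z)-\Phi(Z_*)-\inr{\phi(Z_*),Z-Z_*}\big).
\]

(a) Fix $Z\in\cK$, and write all matrices in an orthonormal eigenbasis of
$Z$, with eigenvalues $s_i$. The second derivative of $\Phi$ in a symmetric
direction $E$ is
\[
\Phi''(Z)[E,E]=\sum_{i,j}k(s_i,s_j)E_{ij}^2,\qquad
k(s,t)=\int_a^{a+M}\frac{du}{(s+u)(t+u)} .
\]
Put $s'=s+a$, $t'=t+a$ and $w=M\wedge\sqrt{s't'}$. Integrating over
$[a,a+w]$ only gives $k(s,t)\ge w/((s'+w)(t'+w))$. Therefore
\[
\frac1{k(s,t)}\le s'+t'+w+\frac{s't'}{w}\le2(s'+t')+\frac{s't'}{M}
\le3(s+t)+5a+\frac{st}{M}.
\]
Let $X\in\cX$ be supported in $I\times J$, and let $X_{IJ}$ be that block.
Then
\begin{align*}
\sum_{i,j}\frac{\bar X_{ij}^2}{k(s_i,s_j)}
&\le3\tr(Z_IX_{IJ}X_{IJ}^\top)+3\tr(Z_JX_{IJ}^\top X_{IJ})+5ab_2^2
+\frac{\tr(Z_IX_{IJ}Z_JX_{IJ}^\top)}{M}\\
&\le(3+3+5+1)\,b_\infty^2M .
\end{align*}
The Cauchy--Schwarz inequality gives
$\inr{\bar X,E}^2\le12b_\infty^2M\,\Phi''(Z)[E,E]$, which proves (a).

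(b) Let $Z=Z(A)$. Take spectral decompositions
$H=H(A)=\sum_i\alpha_iu_iu_i^\top$ and
$H_*=H(A_*)=\sum_j\beta_jw_jw_j^\top$. For any real functions $f$ and $g$,
\[
\inr{f(H)-f(H_*),\,g(H)-g(H_*)}
=\sum_{i,j}\big(f(\alpha_i)-f(\beta_j)\big)\big(g(\alpha_i)-g(\beta_j)\big)
(u_i^\top w_j)^2 .
\]
The function $\psi(s)=\phi(2s_+)$ is nondecreasing, and $s\mapsto2s_+$ is
nondecreasing and $2$-Lipschitz. Comparing the sums term by term, we get
\[
\inr{\phi(Z)-\phi(Z_*),Z-Z_*}\le2\inr{\psi(H)-\psi(H_*),H-H_*}
\le2\ell\norm{H-H_*}_{S_1}=4\ell\norm{A-A_*}_{S_1}.
\]
The second inequality holds because $\psi(H)$ and $\psi(H_*)$ both lie
between $-\ell\,\Id$ and $0$. By convexity,
$\Phi(Z)-\Phi(Z_*)\le\inr{\phi(Z),Z-Z_*}$, and (b) follows.
\end{proof}

\subsection{The lower isomorphic property}\label{sec:iso}

For $Z\in\cK$, write $\delta_Z(X)=\inr{\bar X,Z-Z_*}$. By \eqref{eq:sup},
\eqref{eq:growth} and Proposition~\ref{prop:potential}(a), we have on $\cX$
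\begin{equation}\label{eq:delta}
|\delta_Z|\le\rho:=2b_\infty M\qquad\text{and}\qquad\delta_Z^2\le2D(Z).
\end{equation}

We shall encode $\delta_Z$ at all the accuracies $\rho_j=2^{-j}\rho$ at once.
Counting the corrections of an online algorithm in order to cover a class
goes back to Zhang \cite{Zhang}. The decomposition into level sets follows
Bourgain \cite{Bourgain} and Haviv and Regev \cite{HR}. The device of letting
one potential pay for the corrections at every scale appears in the work of
Burstein, Iosevich and Krause \cite{BIK} on subsampled Fourier matrices; see
also the earlier argument that they credit. We prove the version needed for
the potential $D$.

Fix $W_1,\dots,W_{2n}\in\cX$. Let $\Theta_N$ be the set of sums of $N$ terms
of the form $\pm\rho_j\bar W_i$, with $1\le j\le n$ and $1\le i\le2n$. Thus
$\Theta_0=\{0\}$ and $|\Theta_N|\le(4n^2)^N$. For each such sum $\theta$, fix
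a minimizer $Z^\theta$ of $D(\cdot)-\inr{\theta,\cdot}$ over $\cK$, with
$Z^0=Z_*$.

\begin{lemma}\label{lem:code}
For every $Z\in\cK$ there are integers $N_j\ge0$ and elements
$\theta_j\in\Theta_{N_j}$, for $1\le j\le n$, such that
\[
\max_{i\le2n}|\delta_Z(W_i)-\delta_{Z^{\theta_j}}(W_i)|\le\rho_j
\quad\text{for all }j,\qquad\text{and}\qquad
\sum_{j=1}^n\rho_j^2N_j\le\frac83D(Z).
\]
\end{lemma}

\begin{proof}
Define
\[
\Psi(\theta)=D(Z)-\inr{\theta,Z}-\min_{Z'\in\cK}\{D(Z')-\inr{\theta,Z'}\}.
\]
Then $\Psi\ge0$ and $\Psi(0)=D(Z)$. By \eqref{eq:growth}, the expression in
braces exceeds its minimum by at least
$\frac12\inr{\bar W_i,Z'-Z^\theta}^2$. Since $s^2/2-ts\ge-t^2/2$, it follows
that
\[
\Psi(\theta+t\bar W_i)\le\Psi(\theta)-t\inr{\bar W_i,Z-Z^\theta}+t^2/2 .
\]

Start from $\theta=0$ and run through the stages $j=1,\dots,n$, without
resetting $\theta$. In stage $j$, as long as
$|\inr{\bar W_i,Z-Z^\theta}|>\rho_j$ for some $i$, add $\pm\rho_j\bar W_i$ to
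$\theta$, with the sign of that inner product. Each such step lowers $\Psi$
by at least $\rho_j^2/2$. So stage $j$ ends after a finite number $n_j$ of
steps, and $\sum_jn_j\rho_j^2\le2D(Z)$. Let $\theta_j$ be the value of
$\theta$ at the end of stage $j$, and let $N_j=n_1+\dots+n_j$. Then
$\sum_j\rho_j^2N_j\le\frac43\sum_jn_j\rho_j^2$.
\end{proof}

\begin{proposition}\label{prop:iso}
There is an event $\Omega_3$ with $\P(\Omega_3^c)\le e^{-x}$ on which, for
all $A$ such that $Z(A)\in\cK$,
\[
Pf_{A-A_*}^2\le\tfrac43P_nf_{A-A_*}^2+c_1\lambda_0\norm{A-A_*}_{S_1}.
\]
\end{proposition}

\begin{proof}
Put $r(Z)=(L/n)(D(Z)+\rho^2/n)$. Both sides of \eqref{eq:ghost} and
\eqref{eq:isoD} below are continuous in $Z$. The corresponding events are
therefore determined by a countable dense subset of $\cK$, and are
measurable.

\emph{Step 1: comparison of two samples.} Let $P_n'$ be the empirical mean
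over an independent sample $X_1',\dots,X_n'$. We claim that, with probability
at least $1-e^{-x}/2$,
\begin{equation}\label{eq:ghost}
P_n'\delta_Z^2\le\tfrac54P_n\delta_Z^2+c_2r(Z)\qquad\text{for all }Z\in\cK .
\end{equation}
Draw independent copies $W_1,\dots,W_{2n}$ of $X$. Obtain $(X_i,X_i')$ by
putting $(W_i,W_{n+i})$ in random order, independently for each $i$. We
condition on the $W_i$, which fixes the sets $\Theta_N$ and the matrices
$Z^\theta$.

Let $\gamma=1/30$, and define
\[
g_{j,\theta}=\int_{\rho_j/\gamma}^{2\rho_j/\gamma}
2s\,\1\{|\delta_{Z^\theta}|>s\}\,ds,\qquad
0\le g_{j,\theta}\le K_j:=3\rho_j^2/\gamma^2 .
\]
For $y,y'\in[0,K_j]$ we have $(y-y')^2\le K_j(y+y')$. So Hoeffding's
inequality for the random orders gives, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:hoeff}
(P_n'-P_n)g_{j,\theta}\le\sqrt{\frac{2uK_j}{n}(P_n+P_n')g_{j,\theta}}
\le\gamma(P_n+P_n')g_{j,\theta}+\frac{K_ju}{2\gamma n}.
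\end{equation}
Let $\Lambda=x+\log(12n^3)\le6L$. Apply \eqref{eq:hoeff} with $u=N\Lambda$,
for all $j\le n$, $N\ge1$ and $\theta\in\Theta_N$. The total probability of
failure is at most
\[
n\sum_{N\ge1}(4n^2e^{-\Lambda})^N\le e^{-x}/2 .
\]
For $N=0$ the bound is trivial, since $g_{j,0}=0$.

Assume that all these bounds hold. Given $Z$, take $\theta_j$ from
Lemma~\ref{lem:code} and put $g=\sum_jg_{j,\theta_j}$. For
$s\ge\rho_j/\gamma$ we have, at each $W_i$,
\[
\1\{|\delta_Z|>(1+\gamma)s\}\le\1\{|\delta_{Z^{\theta_j}}|>s\}
\le\1\{|\delta_Z|>(1-\gamma)s\}.
\]
The intervals of integration tile $[\rho_n/\gamma,\rho/\gamma]$, and
$|\delta_Z|\le\rho$. Hence, at each $W_i$,
\[
\frac{\delta_Z^2}{(1+\gamma)^2}-\frac{\rho_n^2}{\gamma^2}\le g\le
\frac{\delta_Z^2}{(1-\gamma)^2}.
\]
Summing \eqref{eq:hoeff} over $j$ and using Lemma~\ref{lem:code} gives
\[
(1-\gamma)P_n'g\le(1+\gamma)P_ng+\frac{4\Lambda D(Z)}{\gamma^3n}.
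\]
Since $(1+\gamma)^3/(1-\gamma)^3<5/4$ and $\rho_n\le\rho/n$, the last two
displays prove \eqref{eq:ghost}.

\emph{Step 2: removing the second sample.} Let $c_3=\max(1024,2c_2)$, and let
$\Omega_3$ be the event that
\begin{equation}\label{eq:isoD}
P\delta_Z^2\le\tfrac43P_n\delta_Z^2+c_3r(Z)\qquad\text{for all }Z\in\cK .
\end{equation}
Fix a first sample outside $\Omega_3$, and a matrix $Z$ that violates
\eqref{eq:isoD}. Then $P\delta_Z^2>1024D(Z)/n$. By \eqref{eq:delta} and
Chebyshev's inequality, the second sample satisfies
\[
\P\Big(P_n'\delta_Z^2<\tfrac{15}{16}P\delta_Z^2\Big)
\le\frac{512D(Z)}{nP\delta_Z^2}\le\frac12 .
\]
If $P_n'\delta_Z^2\ge\frac{15}{16}P\delta_Z^2$, then \eqref{eq:ghost} fails.
Thus $\P(\Omega_3^c)/2\le e^{-x}/2$.

\emph{Step 3: return to the nuclear norm.} Let $Z(A)\in\cK$ and
$t=\norm{A-A_*}_{S_1}$. Note that $\delta_{Z(A)}=f_{A-A_*}$. If $t\ge M/n$,
then $\rho^2/n\le4b_\infty^2Mt$, and Proposition~\ref{prop:potential}(b)
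gives
\[
r(Z(A))\le(48\ell+4)\,b_\infty^2MLt/n ,
\]
which we insert in \eqref{eq:isoD}. If $t<M/n$, then directly
$Pf_{A-A_*}^2\le b_\infty^2t^2\le b_\infty^2Mt/n$. In both cases
\eqref{eq:M} completes the proof.
\end{proof}

\subsection{Control of the linear term}

We use the matrix Bernstein inequality with intrinsic dimension.

\begin{theorem}[{\cite[Theorem~7.3.1]{Tropp}}]\label{thm:bernstein}
Let $\Gamma_1,\dots,\Gamma_n$ be independent centered random matrices with
$\norm{\Gamma_i}_{S_\infty}\le K$. Suppose that
$V_1=\sum_i\E\Gamma_i\Gamma_i^\top$ and $V_2=\sum_i\E\Gamma_i^\top\Gamma_i$
have operator norm at most $\sigma^2$, and that
$\tr V_1+\tr V_2\le d\sigma^2$. Then, for $t\ge\sigma+K/3$,
\[
\P\Big(\Big\|\sum_i\Gamma_i\Big\|_{S_\infty}\ge t\Big)
\le4(d+1)\exp\Big(-\frac{t^2/2}{\sigma^2+Kt/3}\Big).
\]
\end{theorem}

The cited theorem allows semidefinite upper bounds for $V_1$ and $V_2$. The
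form above follows by raising the top eigenvalue of $V_1$ to $\sigma^2$.

Put $\xi=Y-f_{A_*}(X)$ and $\Xi=(P_n-P)(\xi X)$.

\begin{proposition}\label{prop:linear}
There is an event $\Omega_4$ with $\P(\Omega_4^c)\le e^{-x}$ such that
$\norm{\Xi}_{S_\infty}\le c_4\lambda_0$ on $\Omega_1\cap\Omega_4$.
\end{proposition}

\begin{proof}
Let $\xi'=\eta-f_{A_*}+\varepsilon\1\{|\varepsilon|\le\tau\}$ and
$\Gamma_i=\xi_i'X_i-\E\xi'X$. On $\Omega_1$,
\[
\Xi=\frac1n\sum_i\Gamma_i-\E\big[\varepsilon\1\{|\varepsilon|>\tau\}X\big].
\]
The function $s\mapsto s\exp(-s^2/b_{Y,\psi_2}^2)$ decreases for $s\ge\tau$.
Hence $\E|\varepsilon|\1\{|\varepsilon|>\tau\}\le2\tau e^{-L}$, and the last
term has operator norm at most $2b_\infty B\sqrt L/n$.

By \eqref{eq:sup} and \eqref{eq:star}, we may take
$K=2b_\infty(B\sqrt L+b_\infty M)$ in Theorem~\ref{thm:bernstein}. Next,
$\E(\xi'^2|X)\le2\E(\xi^2|X)$. Also
$XX^\top\preceq b_\infty^2\sum_I\chi_I\Pi_I$, where $\Pi_I$ is the coordinate
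projection on the row class $I$, and similarly for $X^\top X$. So
\eqref{eq:star} allows $\sigma^2=2nb_\infty^2B^2v_n$. Finally,
$\E\xi^2=R(A_*)\le R(0)\le B^2$, so $\tr V_1+\tr V_2\le4nb_2^2B^2$. We may
thus take $d=2b_2^2/(b_\infty^2v_n)$, and then $d+1\le2ne^\ell$.

Let $u=L+\ell+\log8$. Theorem~\ref{thm:bernstein} shows that, with
probability at least $1-e^{-x}$,
\[
\Big\|\frac1n\sum_i\Gamma_i\Big\|_{S_\infty}\le\frac{2\sigma\sqrt u+2Ku}{n}
\le4\Big(b_\infty B\sqrt{\frac{v_nu}{n}}+\frac{b_\infty B\sqrt L\,u}{n}
+\frac{b_\infty^2Mu}{n}\Big).
\]
We have $1\le u\le3(L+\ell)\le9L\ell$ and
$(L+\ell)^2\le3\ell(L^2+\ell)\le3\ell nv_n$. With \eqref{eq:M}, these bounds
show that each of the three terms, and also the truncation term, is at most
an absolute constant times $\lambda_0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{sec:end}

This step adapts the convexity argument of \cite{KLT,Kol}, with $A_*$ placed
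between the estimator and the oracle. We work on
$\Omega_1\cap\dots\cap\Omega_4$, which has probability at least $1-10e^{-x}$.
Write $\Delta=\hat A_n-A_*$ and $F=R+h$.

Applying \eqref{eq:growth} to the empirical criterion gives
\[
R_n(\hat A_n)+h(\hat A_n)+\lambda\norm{\hat A_n}_{S_1}+P_nf_\Delta^2
\le R_n(A_*)+h(A_*)+\lambda\norm{A_*}_{S_1}.
\]
Expanding the squares gives
\[
R(\hat A_n)-R(A_*)=R_n(\hat A_n)-R_n(A_*)+2\inr{\Xi,\Delta}
+Pf_\Delta^2-P_nf_\Delta^2 .
\]
Therefore
\[
F(\hat A_n)+\lambda\norm{\hat A_n}_{S_1}+\tfrac12Pf_\Delta^2
\le F(A_*)+\lambda\norm{A_*}_{S_1}+2\inr{\Xi,\Delta}
+\tfrac32\big(Pf_\Delta^2-\tfrac43P_nf_\Delta^2\big).
\]
By Lemma~\ref{lem:inK} and Propositions~\ref{prop:iso}
and~\ref{prop:linear}, the last two terms sum to at most
$(2c_4+\frac32c_1)\lambda_0\norm{\Delta}_{S_1}$. This is at most
$\lambda\norm{\Delta}_{S_1}$ when $c$ is large enough.

Now let $A$ be any matrix. Applying \eqref{eq:growth} to the criterion that
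defines $A_*$ gives
\[
F(A_*)+2\lambda\norm{A_*}_{S_1}+Pf_{A_*-A}^2\le F(A)+2\lambda\norm{A}_{S_1}.
\]
Put $s=(Pf_\Delta^2)^{1/2}$ and $t=(Pf_{A_*-A}^2)^{1/2}$. Adding the two
inequalities, we obtain
\begin{equation}\label{eq:final}
F(\hat A_n)-F(A)+\frac{s^2}2+t^2\le\lambda\big(2\norm{A}_{S_1}
-\norm{\hat A_n}_{S_1}-\norm{A_*}_{S_1}+\norm{\hat A_n-A_*}_{S_1}\big).
\end{equation}
By the triangle inequality, the right side is at most
$2\lambda\norm{A}_{S_1}$. This is the first bound.

For the second bound, let $r=\rank(A)$ and
\[
\omega(A')=\norm{A}_{S_1}-\norm{A'}_{S_1}+\norm{A'-A}_{S_1}.
\]
The right side of \eqref{eq:final} is at most
$\lambda(\omega(\hat A_n)+\omega(A_*))$. Let $Q_1$ and $Q_2$ be the
orthogonal projections on the column space and the row space of $A$. Split
$A'-A=E_1+E_2$, with $E_2=(\Id-Q_1)(A'-A)(\Id-Q_2)$. Then
\[
\rank(E_1)\le2r,\qquad\norm{E_1}_{S_2}\le\norm{A'-A}_{S_2},\qquad
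\norm{A+E_2}_{S_1}=\norm{A}_{S_1}+\norm{E_2}_{S_1}.
\]
It follows that
$\omega(A')\le2\norm{E_1}_{S_1}\le\sqrt{8r\mu}\,(Pf_{A'-A}^2)^{1/2}$. Hence
\[
F(\hat A_n)-F(A)\le\lambda\sqrt{8r\mu}\,(s+2t)-\frac{s^2}2-t^2
\le12\mu\lambda^2r .
\]

Finally, replace $x$ by $x+\log10$. This multiplies $L$ by at most $4$ and
$\lambda_0$ by at most $8$, which is absorbed in $c$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Both examples rest on the coupon collector effect: among many inputs of
probability about $(\log n)/n$, some are absent from the sample. In both,
$R(0)\le1$, so it is enough to prove $R(\hat A_n)\ge2$.

\subsubsection{The case of a general design}

Let $m=T=\lfloor n/(4\log n)\rfloor$, and define $q$ by $(1-q)^n=10/m$. Then
$q\sim(\log n)/n$ and $mq\le1/4$. Put $\zeta=\sqrt q/13$. Let
$(X,Y)=(e_{j,j},0)$ with probability $q$ for each $j\le m$, and let
$(X,Y)=(\zeta\Id,1)$ otherwise. Then $\norm{X}_{S_2}\le1$. Denote the
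empirical frequencies of these values by $w_j$ and $w_0$.

The number $K$ of indices $j\ge1$ with $w_j=0$ has mean $10$. Its variance is
at most $10$, because $(1-2q)^n\le(1-q)^{2n}$. By Chebyshev's inequality, the
event $\{1\le K\le19,\ w_0\ge1/2\}$ has probability at least $9/10-o(1)$.

On this event, the criterion at a matrix $A$ of trace $t$ is
\[
w_0(1-\zeta t)^2+\sum_{j\ge1}w_jA_{jj}^2+\lambda\norm{A}_{S_1}
\ge w_0(1-\zeta t)^2+\lambda|t| .
\]
Equality holds for $A=te_{j,j}$ when $w_j=0$. So every solution vanishes at
the diagonal positions with $w_j>0$, and its trace minimizes the right side.
For $\lambda\le\zeta/2$ this gives $\zeta t=1-\lambda/(2w_0\zeta)\ge1/2$.
Therefore
\[
R(\hat A_n)\ge q\sum_j(\hat A_n)_{jj}^2\ge\frac{qt^2}{19}\ge\frac{169}{76}>2 .
\]
Since $\zeta\asymp\sqrt{(\log n)/n}$, this proves (i).

\subsubsection{The case of matrix completion}

Let $N=\lfloor n^\alpha\rfloor$. Define $q$ by $(1-q)^n=N^{-1/2}$, and let
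$s=\lceil20480/(Nq)\rceil$. Then $q\sim\alpha(\log n)/(2n)$, $N^2q\to0$ and
$Ns=o(n)$.

Take $N$ \emph{central} rows and $N$ central columns. Attach $s$ new columns
to each central row, and $s$ new rows to each central column, so that
$m=T=N(s+1)$. A central line (row or column) together with its attached lines
is called a \emph{star}. The $s$ entries where the central line meets the
attached lines are the entries of the star. Every row and every column
belongs to exactly one of the $2N$ stars.

Each of the $N^2$ entries where two central lines meet is sampled with
probability $q$, and has $Y=0$. Each entry of a star is sampled with
probability $(1-N^2q)/(2Ns)$, and has $Y=1$. Thus $v=(1+N^2q)/(2N)$.

For a star, let $w\in\R^s$ list the empirical frequencies of its entries, and
let $W=\sum_jw_j$. Call the star \emph{good} if $|w|_2^2\le40/(N^2s)$. The
following three facts hold together with probability at least $9/10-o(1)$.
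\begin{enumerate}
\item Every star has $W\ge1/(4N)$. This follows from Chernoff's bound and a
union bound.
\item At most $N/4$ stars are not good. Indeed, the sum of $|w|_2^2$ over all
stars has mean at most $1/(2Ns)+1/n\le1/(Ns)$. So this sum is at most
$10/(Ns)$ with probability at least $9/10$.
\item There are at least $N/2$ unobserved central entries, no two in the same
row or column. Otherwise, a maximal family of this kind leaves a fully
observed central rectangle with both sides larger than $N/2$. Multinomial
counts are negatively associated \cite{JP}, so the probability that given
entries are all observed is at most the product of their individual
probabilities. Such a rectangle thus exists with probability at most
$4^N(1-N^{-1/2})^{N^2/4}=o(1)$.
\end{enumerate}
We use the entries in the third fact to match stars in pairs.

Let $\lambda\le1/(16N\sqrt s)$. This threshold is of order
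$\sqrt{v(\log n)/n}$. For each star, let $a\in\R^s$ minimize
\begin{equation}\label{eq:starpb}
\sum_jw_j(1-a_j)^2+\lambda|a|_2 .
\end{equation}
Comparison with $(1,\dots,1)$ gives
$\sum_jw_j(1-a_j)^2\le\lambda\sqrt s\le W/4$. By the Cauchy--Schwarz
inequality, $\sum_jw_ja_j\ge W/2$. For a good star, it follows that
\[
|a|_2^2\ge\frac{W^2}{4|w|_2^2}\ge\frac{s}{2560}.
\]

Consider a factorization $A=UV^\top$, which assigns a vector to each row and
each column. The Euclidean norm of the entries of $A$ on a star is at most
half the sum of the squared norms of the vectors of that star. By
\eqref{eq:factor}, the criterion in \eqref{eq:lasso} is therefore at least
the sum, over all stars, of the minima of \eqref{eq:starpb}.

We now attain this lower bound. Give each star a unit vector $z$, so that
matched stars have the same vector and all other pairs of stars have
orthogonal vectors. Assign $|a|_2^{1/2}z$ to the central line and
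$a_j|a|_2^{-1/2}z$ to the $j$-th attached line. If $a=0$, assign zero
vectors. The resulting matrix $\hat A_n=UV^\top$ equals $a$ on each star. It
vanishes at every observed central entry, and its nuclear norm is at most the
sum of the $|a|_2$. So it solves \eqref{eq:lasso}.

At least $N/4$ matched pairs consist of two good stars. At the central entry
of such a pair, the square of $\hat A_n$ is $|a|_2|a'|_2\ge s/2560$. Hence
$R(\hat A_n)\ge Nqs/10240\ge2$, which proves (ii). \qed

\begin{remark}
In both examples $\Sigma$ can be made invertible, as \cite{GL} requires. With
probability $n^{-2}$, replace $(X,Y)$ by $(e_{p,p'},0)$, with $(p,p')$
uniform. This changes the law of the sample by at most $1/n$ in total
variation, and the conclusion becomes $R(\hat A_n)\ge R(0)+1-n^{-2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMN} P.~Bartlett, S.~Mendelson and J.~Neeman.
$\ell_1$-regularized linear regression: persistence and oracle inequalities.
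\emph{Probab. Theory Related Fields} 154, 2012.

\bibitem{Bourgain} J.~Bourgain. An improved estimate in the restricted
isometry problem. In \emph{Geometric Aspects of Functional Analysis},
Springer, 2014.

\bibitem{BIK} W.~Burstein, A.~Iosevich and B.~Krause. Fourier ratio and
restricted isometry via entropic descent. arXiv:2609.22568, 2026.

\bibitem{CP} E.~Cand\`es and Y.~Plan. Matrix completion with noise.
\emph{Proc. IEEE} 98, 2010.

\bibitem{CCFMY} Y.~Chen, Y.~Chi, J.~Fan, C.~Ma and Y.~Yan. Noisy matrix
completion: understanding statistical guarantees for convex relaxation via
nonconvex optimization. \emph{SIAM J. Optim.} 30, 2020.

\bibitem{Christiano} P.~Christiano. Online local learning via semidefinite
programming. arXiv:1403.5287, 2014.

\bibitem{GL} S.~Ga\"iffas and G.~Lecu\'e. Sharp oracle inequalities for
high-dimensional matrix prediction. \emph{IEEE Trans. Inform. Theory} 57,
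2011. Theorem numbers refer to the arXiv version of August 2010.

\bibitem{GLM} R.~Ge, J.~D.~Lee and T.~Ma. Matrix completion has no spurious
local minimum. \emph{NIPS}, 2016.

\bibitem{HR} I.~Haviv and O.~Regev. The restricted isometry property of
subsampled Fourier matrices. \emph{SODA}, 2016.

\bibitem{HKS} E.~Hazan, S.~Kale and S.~Shalev-Shwartz. Near-optimal
algorithms for online matrix prediction. arXiv:1204.0136, 2012.

\bibitem{JP} K.~Joag-Dev and F.~Proschan. Negative association of random
variables, with applications. \emph{Ann. Statist.} 11, 1983.

\bibitem{Klopp} O.~Klopp. Noisy low-rank matrix completion with general
sampling distribution. \emph{Bernoulli} 20, 2014.

\bibitem{Kol} V.~Koltchinskii. Sharp oracle inequalities in low rank
estimation. arXiv:1210.1144, 2012.

\bibitem{KLT} V.~Koltchinskii, K.~Lounici and A.~Tsybakov. Nuclear-norm
penalization and optimal rates for noisy low-rank matrix completion.
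\emph{Ann. Statist.} 39, 2011.

\bibitem{LW} D.~Liu and H.~Weng. Sharp bounds for multiple models in matrix
completion. arXiv:2411.13199, 2024.

\bibitem{MHT} K.~Moridomi, K.~Hatano and E.~Takimoto. Online linear
optimization with the log-determinant regularizer. arXiv:1710.10002, 2017.

\bibitem{NW} S.~Negahban and M.~Wainwright. Restricted strong convexity and
weighted matrix completion: optimal bounds with noise. \emph{J. Mach. Learn.
Res.} 13, 2012.

\bibitem{SRJ} N.~Srebro, J.~Rennie and T.~Jaakkola. Maximum-margin matrix
factorization. \emph{NIPS}, 2004.

\bibitem{Tropp} J.~Tropp. An introduction to matrix concentration
inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.

\bibitem{Zhang} T.~Zhang. Covering number bounds of certain regularized
linear function classes. \emph{J. Mach. Learn. Res.} 2, 2002.

\end{thebibliography}

\end{document}
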